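\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\toba}{\mathscr B}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\As}{\mathscr A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
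\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{condition}[equation]{Condition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\renewcommand\thepart{\Roman{part}}

\begin{document}

\title[Cohomology of pointed Hopf algebras]
{Cohomology of pointed Hopf algebras over abelian groups via extensions of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the theorem of Andruskiewitsch, Angiono, Pevtsova and Witherspoon that a finite-dimensional pointed Hopf algebra with abelian group of group-likes, in characteristic zero, has finitely generated cohomology. The classes needed are obtained by splicing modules of length two over a Drinfeld double. These modules come from one application of the theory of weights to the perverse sheaves that Kapranov and Schechtman attach to a braided bialgebra. This replaces the Anick resolution and the case-by-case analysis, and it produces all the classes in one explicit degree, twice the exponent of the group.
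\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Antecedents}
Let $R$ be a finite-dimensional augmented algebra over a field $\ku$, and write $\coh(R,M)=\Ext^*_R(\ku,M)$. One says that $R$ has \emph{finitely generated cohomology}, or fgc, when:
\begin{enumerate}[leftmargin=*,label=\rm{(fgc-\alph*)}]
\item the algebra $\coh(R,\ku)$ is finitely generated;
\item $\coh(R,M)$ is a finite module over it whenever $\dim M<\infty$.
\end{enumerate}
Group algebras have fgc by the work of Golod, Venkov and Evens \cite{Ev}. So do cocommutative Hopf algebras \cite{FS} and small quantum groups \cite{GK,MPSW}. Etingof and Ostrik \cite{EO} conjectured the property for every finite tensor category.

For pointed Hopf algebras over an abelian group of order prime to $210$, fgc was proved in \cite{MPSW}. There the essential classes have degree $2$. They can be explained by a deformation \cite{NP}, a method that does not seem to reach beyond Cartan type \cite{A+}. The restriction on the order was removed in \cite{AAPW}. That proof computes differentials in the Anick resolution in eleven configurations, and then goes through Heckenberger's list \cite{H1} root by root. The discrete families of the list are referred to a separate, computer-assisted paper.

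\subsection{The main result and applications}
Let $\ku$ be algebraically closed of characteristic $0$. We say that $R$ \emph{has fgc in degree $d$} if, for every finite-dimensional $M$, the module $\coh(R,M)$ is finite over the subalgebra generated by $\coh^d(R,\ku)$. This implies fgc. We prove the main theorem of \cite{AAPW} in the following sharper form.

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional pointed Hopf algebra whose group $\Gamma$ of group-like elements is abelian, and let $\ell$ be the exponent of $\Gamma$. Then $H$ has fgc in degree $2\ell$. The same holds for the dual $H^*$ and for the Drinfeld double $D(H)$.
\end{theorem}

The statement about $H^*$ covers the basic Hopf algebras with abelian group of characters.

No result of \cite{AAPW} is used, and no Dynkin diagram is examined. Like \cite{AAPW}, we start from the structure theorem for $H$ (Theorem~\ref{thm:structure}), whose published proof does rely on the list of \cite{H1}. We also use Lusztig isomorphisms and the cohomology of quantum linear spaces. In place of the computations we quote two general results that do not concern finite generation: the Kapranov--Schechtman correspondence \cite{KS}, and the basic properties of weights \cite{S1,S2}.

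\subsection{Scheme of the proof of Theorem \ref{thm:main}}
The structure theorem reduces the problem to the Drinfeld double $D$ of $\toba(V)\#\ku\Gamma$, where $\toba(V)$ is a Nichols algebra of diagonal type. Each root vector of $D$ generates a truncated polynomial algebra. A standard filtration argument reduces the problem further to the following statement.

\begin{condition}\label{cond}
For every root vector $e$ of $D$, some class in $\coh^{2\ell}(D,\ku)$ has nonzero restriction to the subalgebra $\ku\langle e\rangle$.
\end{condition}

By the Lusztig isomorphisms it suffices to treat a simple root vector $E$. The cohomology of $A=\ku\langle E\rangle$ in degree $2\ell$ is spanned by the class of the periodic sequence
\[
0\to\ku\to A\to A\to\dots\to A\to\ku\to0 .
\]
We enlarge each copy of $A$ to a $D$-module of length two, in such a way that consecutive modules can still be spliced. The two ends remain trivial because $\ell$ kills $\Gamma$. The whole difficulty is to show that the enlarged modules have no third composition factor. This is Proposition~\ref{prop:ext}, and it is the only place where weights appear.

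\subsection{Sources of the ideas}
The passage to the double and the use of the Weyl groupoid follow \cite{AAPW}. The filtration argument goes back to \cite{Ev,DK,GK,FS,MPSW}. Viewing a module inside a Nichols algebra with one more generator is a familiar device; see \cite{AHS}.

Perverse sheaves on configuration spaces were related to modules over small quantum groups in \cite{BFS}, and to general braided bialgebras in \cite{KS}. Lemma~\ref{lem:weights} is a simple instance of the weight arguments of Gabber \cite[\S5.3]{BBD} and of Beilinson and Bernstein \cite{BB}. Weights of these sheaves have been applied to the cohomology of Nichols algebras by Sawin and Whitehead \cite{SW}, and to shuffle algebras by Ma \cite{Ma}. As far as we know, Proposition~\ref{prop:ext} in this generality, and its use for finite generation, are new.

\subsection{Organization of the paper}
Part~\ref{part:one} recalls the algebraic background (Section~\ref{sec:hopf}) and deduces Theorem~\ref{thm:main} from Condition~\ref{cond} (Section~\ref{sec:coh}). Part~\ref{part:two} establishes the Condition. The classes are built in Section~\ref{sec:classes} from Proposition~\ref{prop:ext}, which is proved in Section~\ref{sec:proof}.

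\subsection{Conventions}
Modules are finite-dimensional left modules. We write $\ku\langle\,\cdots\rangle$ for the subalgebra generated by given elements, $R^+$ for the augmentation ideal of $R$, and $(s)_q=1+q+\dots+q^{s-1}$. The standard basis of $\Z^\I$ is $(\alpha_i)_{i\in\I}$, and $\hgt\mu$ is the sum of the coordinates of $\mu$.

\part{From root vectors to cohomology of Hopf algebras}\label{part:one}

\section{Pointed Hopf algebras and their doubles}\label{sec:hopf}

\subsection{Reduction to a double}
The Hopf algebra $H$ is defined over a countable algebraically closed field, which embeds in $\C$. An extension of algebraically closed fields preserves simple modules and comodules, and commutes with cohomology. For a Hopf algebra, the classes of degree $2\ell$ generate a commutative Noetherian algebra, so fgc in degree $2\ell$ can be tested on simple modules. Hence we may assume, and do from now on, that $\ku=\C$.

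\begin{theorem}[{\cite[Theorem 2]{An}, \cite[Theorem 1.1]{AG}}]\label{thm:structure}
Let $H$ be as in Theorem~\ref{thm:main}. There is a Yetter--Drinfeld module $V$ over $\ku\Gamma$ such that $H$ is a cocycle deformation of $\toba(V)\#\ku\Gamma$.
\end{theorem}

Let $D$ be the Drinfeld double of $\toba(V)\#\ku\Gamma$.

\begin{lemma}\label{lem:descent}
If $D$ has fgc in degree $2\ell$, then so do $D(H)$, $H$ and $H^*$.
\end{lemma}

\begin{proof}
A cocycle deformation does not change the tensor category of comodules, nor therefore its center. So the module categories of $D$ and $D(H)$ are tensor equivalent, which settles $D(H)$.

Both $R=H$ and $R=H^*$ embed in $D(H)$ as augmented algebras, and $D(H)$ is free over $R$. Shapiro's lemma gives
\[
\coh(R,M)\simeq\coh\big(D(H),\Hom_R(D(H),M)\big).
\]
This is an isomorphism of $\coh(D(H),\ku)$-modules, where the action on the left is by restriction. The claim follows.
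\end{proof}

\subsection{Lusztig isomorphisms and root vectors}
Let $\chi$ be a bicharacter of $\Z^\I$, with $\I$ finite, and put $q_{ij}=\chi(\alpha_i,\alpha_j)$. Let $\toba_\chi$ be the Nichols algebra of the vector space with basis $(x_i)_{i\in\I}$ and braiding $x_i\ot x_j\mapsto q_{ij}\,x_j\ot x_i$. We call $\chi$ \emph{admissible} if $\chi^\ell=1$ and $\dim\toba_\chi<\infty$. In that case $N=\ord q_{ii}\geq2$ and $\ku\langle x_i\rangle\simeq\ku[t]/(t^N)$. Since $\Gamma$ is abelian of exponent $\ell$, we have $\toba(V)=\toba_\chi$ for an admissible $\chi$.

The algebra $U(\chi)$ is generated by commuting invertible elements $K_i,L_i$ and by elements $E_i,F_i$. The $E_i$ satisfy the relations of $\toba_\chi$, the $F_i$ satisfy the same relations read backwards, and
\begin{gather}
\begin{aligned}
K_iE_j&=q_{ij}E_jK_i, & L_iE_j&=q_{ji}^{-1}E_jL_i,\\
K_iF_j&=q_{ij}^{-1}F_jK_i, & L_iF_j&=q_{ji}F_jL_i,
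\end{aligned}\notag\\
E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i).\label{eq:EF}
\end{gather}
It is $\Z^\I$-graded by $\deg E_i=\alpha_i=-\deg F_i$. It has an anti-automorphism $\Omega$ that exchanges $E_i$ with $F_i$ and fixes $K_i$ and $L_i$. Put $K_\mu=\prod K_i^{\mu_i}$ and $L_\mu=\prod L_i^{\mu_i}$. Let $U^+$, $U^-$ and $U^0$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_\mu L_\nu$ respectively.

\begin{theorem}[{\cite{H2}, \cite[\S\S3--4]{HY}}]\label{thm:U}
Let $\chi$ be admissible.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item Multiplication $U^+\ot U^0\ot U^-\to U(\chi)$ is bijective, and $U^+\simeq\toba_\chi$.

\item\label{it:lusztig} For each $i$ there is an involution $s_i$ of $\Z^\I$ with $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j\in\alpha_j+\N_0\alpha_i$ for $j\neq i$, such that $\chi'=\chi\circ(s_i\times s_i)$ is admissible. There is an algebra isomorphism $T_i\colon U(\chi)\to U(\chi')$ that acts on degrees by $s_i$ and satisfies
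\[
T_i(K_\mu)=K_{s_i\mu},\qquad T_i(L_\mu)=L_{s_i\mu},\qquad T_i(F_i)=K_i^{-1}E_i .
\]

\item\label{it:pbw} There are homogeneous elements $e_1,\dots,e_r\in U^+$, of degrees $\beta_1,\dots,\beta_r$, with the following properties. Put $N_k=\ord\chi(\beta_k,\beta_k)$. The monomials $e_1^{m_1}\cdots e_r^{m_r}$ with $0\le m_k<N_k$ form a basis of $U^+$, and
\begin{equation}\label{eq:LS}
e_je_k-\chi(\beta_j,\beta_k)\,e_ke_j\in\ku\langle e_{j+1},\dots,e_{k-1}\rangle\qquad(j<k).
\end{equation}

\item\label{it:conj} For each $k$ we have $e_k=T(E_i)$ for some $i$ and some composite $T\colon U(\chi')\to U(\chi)$ of isomorphisms as in \ref{it:lusztig}. If $T$ acts on degrees by $w$, then $w^{-1}\beta_j\in\N_0^\I\setminus\Z\alpha_i$ for all $j>k$.
\end{enumerate}
\end{theorem}

Part \ref{it:conj} shows that $\ku\langle e_k\rangle\simeq\ku[t]/(t^{N_k})$. It also shows, on applying $w^{-1}$, that for $m_j\in\N_0$
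\begin{equation}\label{eq:convex}
\sum_{j\geq k}m_j\beta_j\in\Z\beta_k\quad\Longrightarrow\quad m_j=0\text{ for all }j>k.
\end{equation}
Put $e_{r+k}=\Omega(e_k)$ and $N_{r+k}=N_k$. The \emph{root vectors} are $e_1,\dots,e_{2r}$.

\subsection{Graded modules}\label{subsec:modules}
Let $\Cc_\chi$ be the category of $\Z^\I$-graded $U(\chi)$-modules $M$ in which $K_i$ and $L_i$ act on $M_\mu$ by the scalars $\chi(\alpha_i,\mu)$ and $\chi(\mu,\alpha_i)^{-1}$. A homogeneous vector is \emph{singular} if every $F_j$ kills it. Any nonzero vector whose degree has minimal height is singular.

The Verma module $M(\lambda)\simeq U^+$ is generated by a singular vector of degree $\lambda$, and has a unique simple quotient $L(\lambda)$. A simple object with a nonzero singular vector of degree $\lambda$ is isomorphic to $L(\lambda)$. If $\lambda\in\ell\Z^\I$, then $L(\lambda)$ is one-dimensional; we denote it by $\ku_\lambda$.

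We need two operations. First, the dual $M^\vee=\bigoplus_\mu(M_\mu)^*$, with $U(\chi)$ acting through $\Omega$, lies in $\Cc_\chi$. It has the same graded dimension as $M$, so $L(\lambda)^\vee\simeq L(\lambda)$. Second, pull-back along $T_i$ is an equivalence $T_i^*\colon\Cc_{\chi'}\to\Cc_\chi$, with $(T_i^*M)_\mu=M_{s_i\mu}$.

\subsection{The double}\label{subsec:double}
We recall the usual description of $D$; see \cite{Be,H2}. Let $G=\Gamma\times\widehat\Gamma$. Then $D=U^+\ot\ku G\ot U^-$. Conjugation by $G$ acts on $E_j$ by a character $\psi_j$ and on $F_j$ by $\psi_j^{-1}$. The relation \eqref{eq:EF} holds for certain elements $K_i,L_i\in G$ with $\psi_j(K_i)=q_{ij}$ and $\psi_j(L_i)=q_{ji}^{-1}$. These relations, with those of $U^\pm$ and $G$, define $D$. The counit kills $E_i$ and $F_i$, and is $1$ on $G$.

Thus every $M\in\Cc_\chi$ becomes a $D$-module if $G$ acts on $M_\mu$ by $\prod_j\psi_j^{\mu_j}$. Since $G$ has exponent $\ell$, the module $\ku_\lambda$ becomes the trivial $D$-module for every $\lambda\in\ell\Z^\I$.

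\section{Cohomology}\label{sec:coh}

\subsection{The filtration}
Fix an integer $C$ greater than all the numbers $\ell N_k$ and $2\hgt\beta_k$. For $1\leq k\le r$, give both $e_k$ and $e_{r+k}$
\[
\text{the \emph{size} }\ \hgt\beta_k\qquad\text{and the \emph{level} }\ d_k=d_{r+k}=C^r\hgt\beta_k+C^{r-k}.
\]
Elements of $G$ have size and level $0$. Size and level are extended additively to words. Filter $D$ by the spans of the words of level at most $s$, for $s\in\N_0$. This is an algebra filtration, compatible with the $\Z^\I$-grading.

\begin{lemma}\label{lem:filtration}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:gr} $\gr D\simeq S\rtimes G$, where $S$ is generated by the symbols $y_k$ of the $e_k$, with defining relations $y_k^{N_k}=0$ and $y_jy_k=p_{jk}y_ky_j$ for certain $\ell$-th roots of unity $p_{jk}$.
\item\label{it:min} Among the words in $e_1,\dots,e_{2r}$ that have the same degree as the word $e_k^{\ell N_k}$, this word has the smallest level, and it is the only one with that level.
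\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:gr} Let $j,k\le r$ and $h=\hgt\beta_j+\hgt\beta_k$, so that $h<C$. If $j<k$, the words on the right of \eqref{eq:LS} have size $h$, hence level at most $hC^r+hC^{r-j-1}<d_j+d_k$. The same applies to their images under $\Omega$. By \eqref{eq:EF}, the commutator $[e_j,e_{r+k}]$ is a combination of words of size at most $h-2$, hence of level less than $hC^r$. So $\gr D$ is a quotient of $S\rtimes G$. The dimensions agree by Theorem~\ref{thm:U}\,\ref{it:pbw}.

\ref{it:min} By symmetry let $k\le r$, and put $h=\ell N_k\hgt\beta_k$. The level of $e_k^{\ell N_k}$ is less than $hC^r+C^{r-k+1}$. Consider a word of the same degree. If it involves some $e_j$ with $j>r$, its size exceeds $h$, so its level is at least $(h+1)C^r$. If it involves some $e_j$ with $j<k$, its level is at least $hC^r+C^{r-j}$. Otherwise it is $e_k^{\ell N_k}$, by \eqref{eq:convex}.
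\end{proof}

The cohomology of $S$ is known: see \cite[Theorem 4.1]{MPSW} or \cite[Theorems 3.7 and 5.3]{BO}. It is generated by classes $\eta_k$ of degree $1$ and $\xi_k$ of degree $2$, pulled back from the quotients $\ku\langle y_k\rangle$ of $S$. Up to sign, generators with different indices commute up to $\ell$-th roots of unity. The monomials $\prod\xi_k^{b_k}\prod\eta_k^{c_k}$ with $c_k\in\{0,1\}$ form a basis. Therefore $\coh(S,\ku)$ is a finite module over the central, $G$-invariant polynomial subalgebra
\[
\Lambda=\ku[\xi_1^\ell,\dots,\xi_{2r}^\ell].
\]

\subsection{Finite generation}

\begin{theorem}\label{thm:reduction}
If Condition~\ref{cond} holds, then $D$ has fgc in degree $2\ell$.
\end{theorem}

\begin{proof}
Let $M$ be a $D$-module. The complex $C^p(D,M)=\Hom(D^{\ot p},M)$ computes $\coh(D,M)$, and is a right module over $C^*(D,\ku)$ by the cup product. Filter it by the subspaces of cochains that vanish in levels less than $s$. This filtration is multiplicative, and finite for each $p$. The associated graded complex is $C^*(\gr D,M)$, where the $y_k$ act on $M$ by zero. So the spectral sequence begins with
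\[
E_1=\coh(\gr D,M)=(\coh(S,\ku)\ot M)^G .
\]
This is a direct summand of $\coh(S,\ku)\ot M$, hence a finite $\Lambda$-module.

We claim that each $\xi_k^\ell$ is the symbol of a cocycle in $C^{2\ell}(D,\ku)$. Let $z_k$ be a cocycle as in Condition~\ref{cond} for $e_k$, and let $\mu=\ell N_k\deg e_k$. The space $\coh^{2\ell}(\ku\langle e_k\rangle,\ku)$ is one-dimensional and is carried by the tensors of degree $\mu$. So we may replace $z_k$ by its homogeneous component supported on $(D^{\ot2\ell})_\mu$.

By Lemma~\ref{lem:filtration}, the lowest level in $(D^{\ot2\ell})_\mu$ is $\ell N_kd_k$, and the part of that level is $(D_k^{\ot2\ell})_\mu$, where $D_k=\ku\langle e_k\rangle\rtimes G$. Hence the symbol of $z_k$ is the pull-back of $z_k|_{D_k}$ along the projection $\gr D\to D_k$. Its class is a nonzero multiple of $\xi_k^\ell$, as claimed.

It follows that the permanent cycles and the eventual boundaries are $\Lambda$-submodules of $E_1$. Thus $E_\infty=\gr\coh(D,M)$ is a finite $\Lambda$-module. Since the filtration is finite in each cohomological degree, lifts of homogeneous generators of $E_\infty$ generate $\coh(D,M)$ over the subalgebra generated by the classes of the $z_k$.
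\end{proof}

By Lemma~\ref{lem:descent} and Theorem~\ref{thm:reduction}, Theorem~\ref{thm:main} will follow from Condition~\ref{cond}.

\part{Permanent cocycles from extensions of simple modules}\label{part:two}

\section{Construction of the classes}\label{sec:classes}

\subsection{Modules of length two}
The next statement is proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:ext}
Let $\chi$ be admissible, and let $i\in\I$ and $\lambda\in\Z^\I$ satisfy $\chi(\lambda,\alpha_i)\chi(\alpha_i,\lambda)=1$. Then there is an exact sequence in $\Cc_\chi$
\[
0\to L(\lambda+\alpha_i)\to Y\to L(\lambda)\to0
\]
in which $Y$ is generated by a singular vector $v$ of degree $\lambda$ with $E_iv\neq0$.
\end{prop}

Fix $i$, and write $\alpha=\alpha_i$, $E=E_i$, $F=F_i$, $q=q_{ii}$, $N=\ord q$ and $A=\ku\langle E\rangle$. For $M\in\Cc_\chi$ put
\[
M^\natural=\bigoplus_{s\in\Z}M_{s\alpha}.
\]
This is functorially a direct summand of $M$ as an $A$-module.

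\begin{lemma}\label{lem:two}
For every $\lambda\in N\Z\alpha$ there are exact sequences in $\Cc_\chi$
\begin{gather}
0\to L(\lambda+\alpha)\to Y_\lambda\to L(\lambda)\to0,\label{eq:first}\\
0\to L(\lambda+N\alpha)\to Y'_\lambda\to L(\lambda+\alpha)\to0,\label{eq:second}
\end{gather}
such that $Y_\lambda^\natural$ and $(Y'_\lambda)^\natural$ are free $A$-modules of rank one.
\end{lemma}

\begin{proof}
Since $q^N=1$, Proposition~\ref{prop:ext} applies and gives \eqref{eq:first}. By \eqref{eq:EF},
\[
FE^sv=(s)_q(q^{1-s}-1)\,E^{s-1}v .
\]
The coefficient is nonzero for $2\le s<N$, and $Ev\neq0$. So $v,Ev,\dots,E^{N-1}v$ is a basis of $Y_\lambda^\natural$. The vectors $Ev,\dots,E^{N-1}v$ span $L(\lambda+\alpha)^\natural$.

For \eqref{eq:second}, put $\mu=\lambda+N\alpha$. Take the sequence \eqref{eq:first} for the reflected bicharacter $\chi'$ and the degree $-\mu$, and apply $T_i^*$. We obtain an exact sequence in $\Cc_\chi$
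\[
0\to L_1\to M\to L_2\to0
\]
with $L_1$ and $L_2$ simple. Here $L_2^\natural$ lies in degree $\mu$, and $L_1^\natural$ has the degrees $\mu-\alpha,\dots,\mu-(N-1)\alpha=\lambda+\alpha$. Moreover $F$ acts on $M^\natural$ as one Jordan block of size $N$.

For $j\neq i$, the involution $s_i$ does not change the $j$-th coordinate, so this coordinate is nonnegative in every degree of $M$. Hence a vector of lowest degree in $L_1^\natural$ or $L_2^\natural$ is singular. Thus $L_1\simeq L(\lambda+\alpha)$ and $L_2\simeq L(\mu)$. The dual sequence is \eqref{eq:second}, with $Y'_\lambda=M^\vee$, and $E$ acts on $(M^\vee)^\natural$ as one Jordan block of size $N$.
\end{proof}

\subsection{Verification of Condition \ref{cond}}

\begin{theorem}\label{thm:classes}
Condition~\ref{cond} holds.
\end{theorem}

\begin{proof}
Let $\chi$ be any admissible bicharacter, and let $i\in\I$. Splicing \eqref{eq:first} and \eqref{eq:second} for $\lambda=0,N\alpha,\dots,(\ell-1)N\alpha$ gives an exact sequence in $\Cc_\chi$ with $2\ell$ middle terms:
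\begin{equation}\label{eq:long}
0\to\ku_{\ell N\alpha}\to Y'_{(\ell-1)N\alpha}\to Y_{(\ell-1)N\alpha}\to\dots\to Y'_0\to Y_0\to\ku_0\to0 .
\end{equation}
Over $A$, this is the direct sum of its $\natural$-part and of an exact sequence whose end terms are zero. The $\natural$-part has the form $0\to\ku\to A\to\dots\to A\to\ku\to0$. It is the beginning of the minimal free resolution of $\ku$, so its class in $\coh^{2\ell}(A,\ku)$ is nonzero.

Now let $\chi$ be the bicharacter of $V$, and let $k\le r$. Write $e_k=T(E_i)$ with $T\colon U(\chi')\to U(\chi)$ as in Theorem~\ref{thm:U}\,\ref{it:conj}. Pull back along $T^{-1}$ the sequence \eqref{eq:long} for $\chi'$ and $i$. The result is an exact sequence in $\Cc_\chi$ with ends $\ku_{\ell N_k\beta_k}$ and $\ku_0$, whose class over $\ku\langle e_k\rangle$ is nonzero. By \S\ref{subsec:double} it is a sequence of $D$-modules with trivial ends, so it defines the required element of $\coh^{2\ell}(D,\ku)$. The dual sequence does the same for $e_{r+k}=\Omega(e_k)$.
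\end{proof}

\section{Proof of Proposition \ref{prop:ext}}\label{sec:proof}

We find $Y$ inside a braided bialgebra with one additional generator. The fact that $Y$ has length two will come from a statement about the relations of this bialgebra (Lemma~\ref{lem:relations}), which we prove with perverse sheaves. Their coefficients are complex.

\subsection{A lemma on weights}
We use the following properties of mixed Hodge modules on complex algebraic varieties; see \cite[\S5]{S1} and \cite[Theorem 0.1 and \S4.5]{S2}.
\begin{enumerate}[leftmargin=*,label=\rm{(W\arabic*)}]
\item\label{W1} A mixed Hodge module has a finite weight filtration $W$ with pure quotients. Passing to the underlying perverse sheaf is exact and commutes with direct images and with restriction to open subsets.
\item\label{W2} On a smooth variety of dimension $m$, the module $\Q[m]$ is pure of weight $m$. Direct image by a finite map is exact and preserves purity and weight. Extension by zero does not raise weights.
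\item\label{W3} The perverse sheaf underlying a pure module is a direct sum of intersection complexes of local systems on irreducible subvarieties.
\end{enumerate}
Recall that such an intersection complex has no nonzero subobject or quotient supported on a proper closed subset of its support.

\begin{lemma}\label{lem:weights}
Let $X$ be a smooth variety of dimension $n$, let $\Sigma\subset X$ be a hypersurface, and let $Z\subset\Sigma$ be a closed subvariety such that $\Sigma\setminus Z$ is smooth. Let $\Fc$ be a perverse sheaf on $X$ such that:
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{it:F1} its restriction to $X\setminus\Sigma$ is $\Lc[n]$, for a local system $\Lc$ with finite monodromy;
\item\label{it:F2} it has no nonzero quotient supported on $\Sigma$;
\item\label{it:F3} it has no nonzero subobject supported on $Z$.
\end{enumerate}
Then the largest subobject $\Kc\subset\Fc$ supported on $\Sigma$ has no nonzero quotient supported on $Z$.
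\end{lemma}

\begin{proof}
Let $j\colon X\setminus\Sigma\to X$ be the inclusion, an affine map. By \ref{it:F1}, there are a local system $\Lc'$ and a finite \'etale cover $\pi$ of $X\setminus\Sigma$, possibly disconnected, with $\Lc\oplus\Lc'\simeq\pi_*\C$. Adding $j_{!*}\Lc'[n]$ to $\Fc$ changes neither the hypotheses nor $\Kc$. So we may assume that $\Lc=\pi_*\C$.

Then $j_!\Lc[n]$ is the complexification of the perverse sheaf underlying the mixed Hodge module $j_!\pi_*\Q[n]$, whose weights are at most $n$. Let $W$ be its weight filtration. The subobject $W_{n-1}$ is supported on $\Sigma$. The quotient $\gr^W_n$, like $j_!\Lc[n]$, has no nonzero quotient supported on $\Sigma$. So $\gr^W_n=j_{!*}\Lc[n]$ by \ref{W3}.

We claim that $W_{n-2}$ is supported on $Z$. Over $X\setminus Z$, the cover $\pi$ extends by normalization to a finite map from a variety $\widetilde X$. Since $\Sigma\setminus Z$ is smooth, this map is locally $(t_1,\dots,t_n)\mapsto(t_1^m,t_2,\dots,t_n)$. Hence $\widetilde X$ and the reduced preimage $\widetilde\Sigma$ of $\Sigma$ are smooth. If $\tilde\jmath$ is the inclusion of $\widetilde X\setminus\widetilde\Sigma$, there is an exact sequence
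\[
0\to\Q_{\widetilde\Sigma}[n-1]\to\tilde\jmath_!\Q[n]\to\Q_{\widetilde X}[n]\to0 .
\]
By \ref{W2}, only the weights $n-1$ and $n$ occur over $X\setminus Z$. This proves the claim.

By \ref{it:F2}, the adjunction map $j_!\Lc[n]\to\Fc$ is onto. Since $\gr^W_n=j_{!*}\Lc[n]$, the image of $W_{n-1}$ is $\Kc$. The image of $W_{n-2}$ is zero by \ref{it:F3}, so $\Kc$ is a quotient of $\gr^W_{n-1}$. By \ref{W3}, we have $\gr^W_{n-1}=\Gc\oplus\Gc'$, where $\Gc'$ is supported on $Z$ and $\Gc$ has no nonzero quotient supported on $Z$. By \ref{it:F3} again, $\Gc'$ maps to zero. So $\Kc$ is a quotient of $\Gc$, and the lemma follows.
\end{proof}

\subsection{Bialgebras and perverse sheaves}
Let $\mathcal V$ be the category of finite-dimensional vector spaces graded by a lattice, braided by a bicharacter. Let $R=\bigoplus_{n\geq0}R_n$ be a graded bialgebra with components in $\mathcal V$ and $R_0=\ku$. Write $P(R)$ for its primitive elements and $Q(R)=R^+/(R^+)^2$ for its indecomposables.

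The variety $\Sym^n\C\simeq\C^n$ of effective divisors of degree $n$ on $\C$ is stratified by multiplicities. The stratum of type $(n_1,\dots,n_p)$ consists of the divisors $\sum n_kt_k$ with the $t_k$ distinct, and has dimension $p$. Let $i_0$ be the inclusion of the point $n\cdot0$.

\begin{theorem}[{Kapranov--Schechtman \cite[\S3.3]{KS}}]\label{thm:KS}
There are functors $R\mapsto\Fc_n(R)$ to perverse sheaves on $\Sym^n\C$, graded by the lattice and constructible for this stratification, with the following isomorphisms, natural in $R$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:fact} Near a point $\sum n_kt_k$ with the $t_k$ distinct, $\Fc_n(R)$ is the external product of the $\Fc_{n_k}(R)$.
\item\label{it:generic} On the open stratum, $\Fc_n(R)$ is $\Lc[n]$, where $\Lc$ is the local system given by the action of the braid group on $R_1^{\ot n}$, twisted by the sign.
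\item\label{it:stalk} The stalk and the costalk at the origin are the parts of degree $n$ of the bar and cobar complexes:
\[
\coh^{-m}(i_0^*\Fc_n(R))\simeq\Tor^R_m(\ku,\ku)_n,\qquad
\coh^{m}(i_0^!\Fc_n(R))\simeq\Cotor_R^m(\ku,\ku)_n .
\]
\end{enumerate}
\end{theorem}

For $n\geq1$ these $\Tor$ and $\Cotor$ groups start at $m=1$, with $Q(R)_n$ and $P(R)_n$. Let $i_O$ be the inclusion of a stratum $O$ of type $(n_1,\dots,n_p)$. On $O$, the costalk at a point is the stalk of $i_O^!$ shifted by $[-2p]$. So \ref{it:fact} and \ref{it:stalk} give the following fibers:
\begin{equation}\label{eq:fibers}
\Hc^{-p}(i_O^*\Fc_n(R)):\ \bigotimes_kQ(R)_{n_k},\qquad
\Hc^{-p}(i_O^!\Fc_n(R)):\ \bigotimes_kP(R)_{n_k}.
\end{equation}
We combine this with a standard criterion \cite[\S\S1.4, 2.1]{BBD}. Let $\Fc$ be a perverse sheaf constructible for the stratification, and let $Z$ be a closed union of strata. Then $\Fc$ has no nonzero quotient supported on $Z$ if and only if $\Hc^{-\dim O}(i_O^*\Fc)=0$ for all $O\subset Z$. The same holds for subobjects, with $i_O^!$ in place of $i_O^*$.

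\subsection{A bialgebra with one extra primitive element}
Let $\chi$, $i$ and $\lambda$ be as in Proposition~\ref{prop:ext}, and put $\toba=\toba_\chi$. Let $\widehat V$ have as basis the $x_j$, $j\in\I$, and a new vector $x_0$ of degree $\alpha_0$. Braid the spaces graded by $\Z\alpha_0\oplus\Z^\I$ with the pull-back of $\chi$ along the map to $\Z^\I$ that sends $\alpha_0$ to $\lambda$ and fixes $\Z^\I$.

Let $\T$ be the tensor bialgebra of $\widehat V$, and let $\htoba=\T/\Ic$ be its Nichols algebra, which may be infinite-dimensional. A superscript $(m)$ denotes the part of degree $m$ in $x_0$. By the hypothesis on $\lambda$, the element
\[
z=x_ix_0-\chi(\alpha_i,\lambda)\,x_0x_i
\]
spans the primitive elements of $\T$ of degree $\alpha_0+\alpha_i$.

Let $\Jc$ be the largest graded coideal of $\T$ that vanishes in total degrees $0$ and $1$ and in degree $\alpha_0+\alpha_i$. The ideal it generates is a coideal of the same kind, so $\Jc$ is a biideal, contained in $\Ic$. Put $\As=\T/\Jc$. A homogeneous primitive element of $\As$ in any other degree would allow us to enlarge $\Jc$. Therefore
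\begin{equation}\label{eq:prim}
P(\As)=\widehat V\oplus\ku z,\qquad P(\htoba)=Q(\htoba)=Q(\As)=\widehat V .
\end{equation}
In particular $\As^{(0)}=\htoba^{(0)}=\toba$. Let $J=\Ic/\Jc$ be the kernel of $\As\to\htoba$. Then $J^{(0)}=0$, and the part of $J$ of total degree $2$ is $\ku z$.

\begin{lemma}\label{lem:relations}
$J^{(1)}=\toba z\toba$.
\end{lemma}

\begin{proof}
Fix a degree $\nu$ with $\alpha_0$-coordinate $1$ and total degree $n\geq3$. Let $\Fc$ and $\Fc'$ be the summands of degree $\nu$ of $\Fc_n(\As)$ and $\Fc_n(\htoba)$. In $X=\Sym^n\C$, let $\Sigma$ be the discriminant and $Z$ the union of the strata of codimension at least $2$. Then $\Sigma\setminus Z$ is a single stratum, hence smooth.

We check the hypotheses of Lemma~\ref{lem:weights} for $\Fc$. The braid group acts on $\widehat V^{\ot n}$ by monomial matrices whose nonzero entries are $\ell$-th roots of unity, which gives \ref{it:F1}. Condition \ref{it:F2} follows from \eqref{eq:fibers} and \eqref{eq:prim}.

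For \ref{it:F3}, consider a stratum in $Z$, of type $(n_1,\dots,n_p)$. Either some $n_k\geq3$, and then $P(\As)_{n_k}=0$. Or at least two of the $n_k$ equal $2$, and then $\bigotimes_kP(\As)_{n_k}$ has two factors $\ku z$, so it has degree at least $2$ in $x_0$. In both cases its component of degree $\nu$ vanishes, and \ref{it:F3} follows from \eqref{eq:fibers}.

By \eqref{eq:fibers} and \eqref{eq:prim}, $\Fc'$ has no nonzero subobject or quotient supported on $\Sigma$. The map $\Fc\to\Fc'$ is an isomorphism outside $\Sigma$. Hence it is onto, and its kernel is the sheaf $\Kc$ of Lemma~\ref{lem:weights}. So $\Kc$ has no nonzero quotient supported on $Z$.

The origin lies in the stratum of type $(n)$, which has dimension $1$ and is contained in $Z$. Thus $\coh^{-1}(i_0^*\Kc)=0$. By the long exact sequence of stalks and Theorem~\ref{thm:KS}\,\ref{it:stalk}, the map
\[
\Tor_2^{\As}(\ku,\ku)_\nu\to\Tor_2^{\htoba}(\ku,\ku)_\nu
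\]
is onto. This is the component of degree $\nu$ of the natural map
\[
\Jc/(\T^+\Jc+\Jc\T^+)\to\Ic/(\T^+\Ic+\Ic\T^+).
\]
Therefore $J_\nu\subset\As^+J+J\As^+$. Since $J^{(0)}=0$, this says that $J_\nu\subset\toba^+J^{(1)}+J^{(1)}\toba^+$. The lemma follows by induction on $n$.
\end{proof}

\subsection{The extension}
We now prove Proposition~\ref{prop:ext}. Let
\[
Y=\ad_c(\toba)\,x_0\subset\As^{(1)},
\]
where $\ad_c$ is the braided adjoint action, and let $\overline Y$ be the image of $Y$ in $\htoba$. Grade both by $\Z^\I$, with $x_0$ in degree $\lambda$. Let $K_j$ and $L_j$ act by the scalars of \S\ref{subsec:modules}, and let $E_k$ act by $\ad_cx_k$:
\[
E_ky=x_ky-\chi(\alpha_k,\deg y)\,yx_k .
\]
Expanding $\Delta(E_ky)$ shows, by induction on the degree, that
\begin{equation}\label{eq:coproduct}
\Delta(y)\in y\ot1+\toba\ot Y\qquad(y\in Y).
\end{equation}

\subsubsection*{The module structure}
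Let $x_j\ot\partial_jy$ be the component of $\Delta(y)$ in $x_j\ot Y$. The rule $\partial_j(ab)=\partial_j(a)b+\chi(\deg a,\alpha_j)\,a\,\partial_j(b)$ gives
\[
\partial_jE_k-q_{kj}E_k\partial_j=\delta_{jk}(1-K_jL_j^{-1}).
\]
Hence the operators $F_j=L_j\partial_j$ satisfy \eqref{eq:EF}, and they kill $x_0$. These two properties determine the action of $F_j$ on $U^+x_0$, exactly as they do on $M(\lambda)$. So the surjection $M(\lambda)\simeq U^+\to Y$ commutes with all the generators of $U(\chi)$. Thus $Y$ is a quotient of $M(\lambda)$ in $\Cc_\chi$, generated by $v=x_0$, and $E_iv=z\neq0$. Likewise $\overline Y$ is a quotient of $Y$.

\subsubsection*{Singular vectors}
We claim that a singular vector $y$ of $Y$ or $\overline Y$ is primitive. Otherwise, let $m\geq1$ be minimal such that $\Delta(y)$ has a nonzero component in $\toba_m\ot Y$ (respectively $\toba_m\ot\overline Y$). By coassociativity, the left factors of this component are primitive in $\toba$. So $m=1$, and some $\partial_jy$ is nonzero, a contradiction.

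By \eqref{eq:prim}, the singular vectors of $\overline Y$ are the multiples of $x_0$, and those of $Y$ are the multiples of $x_0$ and of $z$. Every nonzero submodule contains a nonzero singular vector. Hence
\[
\overline Y\simeq L(\lambda)\qquad\text{and}\qquad U^+z\simeq L(\lambda+\alpha_i).
\]

\subsubsection*{Exactness}
It remains to show that the kernel $Y\cap J$ of $Y\to\overline Y$ equals $U^+z$. The formula for $E_k$ shows that $\toba z\toba=(U^+z)\toba$. So Lemma~\ref{lem:relations} gives
\[
Y\cap J=Y\cap(U^+z)\toba .
\]
The multiplication map $Y\ot\toba\to\As$ is injective. Indeed, suppose that $\sum y_sb_s=0$, with the $b_s$ homogeneous, and let $m$ be the largest of their total degrees. By \eqref{eq:coproduct}, the component of $\Delta(\sum y_sb_s)$ in $\As^{(1)}\ot\toba_m$ is $\sum_{b_s\in\toba_m}y_s\ot b_s$. This sum must vanish, and injectivity follows by induction on $m$.

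Consequently $Y\cap(U^+z)\toba=U^+z$. This proves Proposition~\ref{prop:ext}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
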